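\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ahom}{\bar{\mathbf{a}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cov}{cov}

\title{A short proof of the scaling limit\\ of the continuous solid-on-solid model}
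\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Armstrong and Wu that the continuous solid-on-solid model rescales to a Gaussian free field in every dimension $d\geq 2$.
\end{abstract}

\section{Introduction}

Let $d\geq 2$ and let $\Ed$ be the set of edges $b=(x,x+e_i)$ of $\Zd$. Write $\nabla\phi(b):=\phi(x+e_i)-\phi(x)$. The \emph{continuous solid-on-solid model} in a finite set $\Lambda\subset\Zd$ is the random function $\phi:\Zd\to\R$ which vanishes outside $\Lambda$ and has law
\begin{equation}
\label{e.mu}
d\mu_\Lambda\propto\exp\biggl(-\sum_{b\in\Ed}|\nabla\phi(b)|\biggr)\prod_{x\in\Lambda}d\phi(x)\,.
\end{equation}
A constant factor in the exponent, such as the one obtained by counting each edge twice, only rescales $\phi$. Along the cubes $Q_L:=(-L,L)^d\cap\Zd$, the law of $\nabla\phi$ converges weakly to an infinite-volume state $\mu$. This convergence will be proved along the way.

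\smallskip

Our purpose is to give a simple proof of the following theorem of Armstrong and Wu~\cite{AW}.

\begin{theorem}[Gaussian free field limit]
\label{t.CLT}
There is $\ahom\in(0,\infty)$ with the following property. If $\f\in C_c^\infty(\Rd;\Rd)$ and $\nabla\phi$ has law $\mu$, then
\begin{equation*}
F_R:=R^{-\frac d2}\sum_{x\in\Zd}\sum_{i=1}^d\f_i\Bigl(\frac xR\Bigr)\bigl(\phi(x+e_i)-\phi(x)\bigr)
\end{equation*}
converges in law, as $R\to\infty$, to the centered Gaussian with variance
\begin{equation}
\label{e.variance}
\int_{\Rd}\int_{\Rd}\nabla\cdot\f(x)\,G_{\ahom}(x-y)\,\nabla\cdot\f(y)\,dx\,dy\,.
\end{equation}
Here $G_{\ahom}$ is the fundamental solution of $-\ahom\Delta$, equal to $-(2\pi\ahom)^{-1}\log|x|$ for $d=2$ and to $(d(d-2)|B_1|\ahom)^{-1}|x|^{2-d}$ for $d\geq3$.
\end{theorem}

For uniformly convex potentials with bounded second derivative, the corresponding result goes back to Naddaf and Spencer~\cite{NS} and Giacomin, Olla and Spohn~\cite{GOS}. Biskup and Koteck\'y~\cite{BK} introduced gradient models whose Boltzmann weight is a mixture of Gaussians. Such a model is a Gaussian field on a network of random resistances, and Biskup and Spohn~\cite{BiSp} found its scaling limit when the resistances are bounded away from zero and infinity. Brydges and Spencer~\cite{BS} and Ye~\cite{Ye} applied the representation to smooth potentials of subquadratic growth. The recent theorem of Buchholz, Cotar and Schweiger~\cite{BCS} covers many nonconvex potentials, but it requires quadratic growth and a bounded second derivative, and so excludes~\eqref{e.mu}.

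\smallskip

The weight $e^{-|t|}$ is also a mixture of Gaussians, and Theorem~\ref{t.CLT} is therefore a question about the homogenization of a resistor network. The obstacle is that the conductances of this network have infinite mean. Results under moment conditions, such as~\cite{NSS,ASS}, do not apply to it. In~\cite{AW}, which contains the only earlier proof known to us, the clusters of large conductances are shown to be subcritical and the network is then homogenized by coarse-graining. This involves two subadditive quantities, a multiscale proof that their limits are dual, and a gluing construction over simplices. A general homogenization theorem under coarse-grained ellipticity has since been proved by Lau~\cite{Lau}.

\smallskip

We keep from~\cite{AW} the reduction to a network and the insight that the large conductances should be controlled by percolation. The rest is replaced by two explicit trial fields, one for each side of a variational principle. The variance is bounded above by the energy of a trial flow, and this requires only that the \emph{resistances} be integrable. It is bounded below using the trial function
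\begin{equation}
\label{e.idea}
x\mapsto R\,u\bigl(\Phi(x)/R\bigr),\quad\mbox{truncated at the levels }\pm Kh(x)\,.
\end{equation}
Here $u$ is smooth, $\Phi$ is the map of harmonic coordinates, and $h$ is the distance to the complement of a large ball when an edge of resistance $r$ is given length $\sqrt r$. Across any edge, the energy of~\eqref{e.idea} is at most a constant times one plus the energy of $\Phi$. The conductances thus never appear on their own, and the limit can be taken by dominated convergence. No Poincar\'e or Sobolev inequality, subadditivity or uniqueness theorem for Gibbs states is needed.

\smallskip

The ingredients have earlier sources. Buchholz~\cite{Buc} observed that the conductances in a Gaussian mixture satisfy the FKG inequality, and Sellke~\cite{Sel} used this to compare them with independent variables. Our passage to infinite volume follows the standard one for random-cluster measures~\cite{Gri}. Harmonic coordinates and the dual formula for the homogenized coefficient are classical~\cite{Koz,JKO}, and composition with harmonic coordinates is familiar in numerical homogenization~\cite{AB}. Metrics adapted to the conductances appear in the heat kernel estimates of Davies~\cite{Dav} and Barlow and Deuschel~\cite{BD}, and the path counting in Section~\ref{s.perco} is standard in first-passage percolation~\cite{Kes}. What we add is their combination in~\eqref{e.idea}, which removes the need for any moment of the conductances.

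\smallskip

Section~\ref{s.reduction} constructs the network and expresses $\mu$ in terms of it. Section~\ref{s.perco} contains the one percolation estimate that we need. In Section~\ref{s.homog} we homogenize the network and deduce Theorem~\ref{t.CLT}. The appendix states two classical facts, Holley's inequality and the Helmholtz decomposition.

\section{Reduction to a random resistor network}
\label{s.reduction}

In this section we write $\mu$ as a mixture of Gaussian fields, indexed by a stationary and mixing family of resistances.

We identify a function $g$ on $\Ed$ with the vector field $g_i(x):=g(x,x+e_i)$ on $\Zd$, and set $\langle g,g'\rangle:=\sum_b g(b)g'(b)$. With $\f_R:=\f(\cdot/R)$, we then have $F_R=R^{-d/2}\langle\f_R,\nabla\phi\rangle$. Let $\R^\Lambda$ be the space of functions on $\Zd$ which vanish outside $\Lambda$, and $\Ed(\Lambda)$ the set of edges with an endpoint in $\Lambda$. Given resistances $r\in\Omega:=(0,\infty)^{\Ed}$ and finitely supported $v:\Zd\to\R$ and $g:\Ed\to\R$, define
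\begin{equation}
\label{e.V}
\D(v):=\sum_{b\in\Ed}\frac{(\nabla v(b))^2}{r_b}\,,\qquad
\V_\Lambda(g):=\sup_{v\in\R^\Lambda}\bigl(2\langle g,\nabla v\rangle-\D(v)\bigr)\,,\qquad
\V(g):=\sup_{\Lambda\text{ finite}}\V_\Lambda(g)\,.
\end{equation}
The quantity $\V_\Lambda(g)$ is the variance of $\langle g,\nabla\phi\rangle$ under the Gaussian measure on $\R^\Lambda$ with density proportional to $e^{-\D(\phi)/2}$. It is continuous in $r$, and increasing in both $r$ and $\Lambda$. (Monotonicity is always meant in the weak sense.) Completing the square on each edge gives
\begin{equation}
\label{e.trivial}
\V(g)\leq\sum_{b\in\Ed}r_b\,g(b)^2\,.
\end{equation}

\subsection{Monotonicity in finite volume}

As in~\cite{BS,AW}, we use the identity
\begin{equation}
\label{e.mixture}
e^{-|t|}=\int_0^\infty e^{-t^2/(2r)}\rho(r)\,dr\,,\qquad\rho(r):=(2\pi r)^{-1/2}e^{-r/2}\,,
\end{equation}
which holds because both sides have Fourier transform $2/(1+\xi^2)$. Insert it in~\eqref{e.mu} for each edge of $\Ed(\Lambda)$. This shows that $\mu_\Lambda$ is the mixture of the Gaussian measures above, with $(r_b)_{b\in\Ed(\Lambda)}$ sampled from the probability measure $\nu_\Lambda$ with density
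\begin{equation*}
p_\Lambda(r)\propto Z_\Lambda(r)\prod_{b\in\Ed(\Lambda)}\rho(r_b)\,,\qquad Z_\Lambda(r):=\int_{\R^\Lambda}e^{-\D(\phi)/2}\,d\phi\,.
\end{equation*}
In particular,
\begin{equation}
\label{e.char.finite}
\mu_\Lambda\bigl(e^{\mathrm i\langle g,\nabla\phi\rangle}\bigr)=\nu_\Lambda\bigl(e^{-\V_\Lambda(g)/2}\bigr)\,.
\end{equation}
Note that $\rho$ is a probability density. Let $\rho_+(r):=\frac12e^{-r/2}$ be the probability density proportional to $r^{1/2}\rho(r)$. We write $\rho^\otimes$ and $\rho_+^\otimes$ for the corresponding product measures, and $\preceq$ for stochastic order.

\begin{lemma}[Monotonicity]
\label{l.monotone}
Let $\Lambda\subset\Lambda'$ be finite. Then $\rho^\otimes\preceq\nu_\Lambda\preceq\rho_+^\otimes$. Moreover, under $\nu_{\Lambda'}$, the conditional law of $(r_b)_{b\in\Ed(\Lambda)}$ given the other resistances stochastically dominates $\nu_\Lambda$.
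\end{lemma}

\begin{proof}
Fix $b\in\Ed(\Lambda)$ and consider the effective conductance
\begin{equation*}
c:=\min\biggl\{\,\sum_{b'\neq b}\frac{(\nabla v(b'))^2}{r_{b'}}\,:\,v\in\R^\Lambda,\ \nabla v(b)=1\biggr\}\,.
\end{equation*}
It does not depend on $r_b$, and it is decreasing in $r$ and in $\Lambda$. The integral of $e^{-\D(\phi)/2}$ over the hyperplane $\{\nabla\phi(b)=t\}$ equals $\exp(-\frac12(c+r_b^{-1})t^2)$ times a factor independent of $t$ and $r_b$. As a function of $r_b$, the partition function $Z_\Lambda$ is therefore proportional to $(c+r_b^{-1})^{-1/2}$, and
\begin{equation}
\label{e.derivative}
\partial_{r_b}\log p_\Lambda(r)=(\log\rho)'(r_b)+\frac1{2r_b(1+cr_b)}\,.
\end{equation}
The right side lies between $(\log\rho)'(r_b)$ and $(\log\rho_+)'(r_b)$. For fixed $r_b$, it increases with $\Lambda$ and with the other resistances. Conditioning on some coordinates does not change the logarithmic derivatives of a density in the remaining ones. All three comparisons thus follow from Holley's inequality (Lemma~\ref{l.holley}).
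\end{proof}

\subsection{Passage to infinite volume}

Let $\theta_x$ denote translation by $x\in\Zd$ on $\Omega$, and let $\M$ be the class of bounded, continuous, increasing functions of finitely many resistances. The sets $\{r_b>t_b\mbox{ for all }b\in B\}$, with $B$ finite, form a generating $\pi$-system, and their indicators are increasing limits of elements of $\M$. Hence a probability measure on $\Omega$ is determined by its values on $\M$, and $\M$ spans a dense subspace of its $L^2$ space.

\begin{proposition}[The infinite network]
\label{p.network}
There is a probability measure $\P$ on $\Omega$, invariant under the automorphisms of $\Zd$ and mixing under translations, whose expectation $\E$ satisfies
\begin{equation}
\label{e.sandwich}
\rho^\otimes(F)\leq\E[F]\leq\rho_+^\otimes(F)\qquad\mbox{for all }F\in\M\,.
\end{equation}
The laws of $\nabla\phi$ under $\mu_{Q_L}$ converge weakly to a measure $\mu$, and, for every finitely supported $g$,
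\begin{equation}
\label{e.char}
\mu\bigl(e^{\mathrm i\langle g,\nabla\phi\rangle}\bigr)=\E\bigl[e^{-\V(g)/2}\bigr]\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Construction of $\P$.} By Lemma~\ref{l.monotone}, the finite-dimensional marginals of $\nu_{Q_L}$ are tight in the powers of $(0,\infty)$. For $F\in\M$, the number $\nu_\Lambda(F)$ is defined for all large $\Lambda$ and increases with $\Lambda$, by the same lemma. So $\nu_{Q_L}$ converges to a measure $\P$ which satisfies~\eqref{e.sandwich} and is characterized by
\begin{equation}
\label{e.sup}
\E[F]=\sup_\Lambda\nu_\Lambda(F)\qquad\mbox{for all }F\in\M\,.
\end{equation}
This characterization is invariant under the automorphisms of $\Zd$.

\smallskip

\emph{Step 2: Mixing.} Let $F,G\in\M$ with $0\leq G\leq1$, and choose $\Lambda$ so that $F$ depends only on the edges of $\Ed(\Lambda)$. For $|x|$ large, $G_x:=G\circ\theta_x$ depends only on other edges. By Lemma~\ref{l.monotone}, both $(F-\nu_\Lambda(F))G_x$ and $(F-\nu_\Lambda(F))(1-G_x)$ have nonnegative expectation under $\nu_{Q_L}$ for large $L$, and hence under $\P$. That is,
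\begin{equation*}
0\leq\E\bigl[(F-\nu_\Lambda(F))G_x\bigr]\leq\E[F]-\nu_\Lambda(F)\,.
\end{equation*}
It follows that $|\cov(F,G_x)|\leq\E[F]-\nu_\Lambda(F)$, which is arbitrarily small by~\eqref{e.sup}. By density, $\P$ is mixing.

\smallskip

\emph{Step 3: Proof of~\eqref{e.char}.} Put $W_L:=\exp(-\V_{Q_L}(g)/2)$. Then $-W_L\in\M$, and $W_L$ decreases to $e^{-\V(g)/2}$ as $L\to\infty$. For $K\leq L$, we get from~\eqref{e.sup} that
\begin{equation*}
\E\bigl[e^{-\V(g)/2}\bigr]\leq\E[W_L]\leq\nu_{Q_L}(W_L)\leq\nu_{Q_L}(W_K)\,.
\end{equation*}
Letting $L\to\infty$ and then $K\to\infty$, we see that the characteristic functions~\eqref{e.char.finite} converge to $\E[e^{-\V(g)/2}]$. By~\eqref{e.trivial}, this limit is continuous at $g=0$ on each finite-dimensional space. L\'evy's continuity theorem completes the proof.
\end{proof}

By~\eqref{e.sandwich}, we have $\E[r_b]\leq2$, all moments of $r_b$ are finite, and $\E[r_b^{-1}]=\infty$. In view of~\eqref{e.char}, it remains to prove that $R^{-d}\V(\f_R)$ converges to the constant~\eqref{e.variance}. This is Theorem~\ref{t.homog} below.

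\section{A first-passage percolation estimate}
\label{s.perco}

In this section we construct a function with bounded energy on each edge which grows linearly away from the boundary of a ball. It is our substitute for an upper bound on the conductances.

Define the length of a lattice path $\gamma$ by $\ell(\gamma):=\sum_{b\in\gamma}\sqrt{r_b}$. For $N\geq1$, let $h_N(x)$ be the least length of a path from $x$ to $\{z\in\Zd:|z|\geq N\}$. By the triangle inequality,
\begin{equation}
\label{e.h}
h_N(x)=0\quad\mbox{for }|x|\geq N\,,\qquad\mbox{and}\qquad|\nabla h_N(b)|\leq\sqrt{r_b}\quad\mbox{for all }b\in\Ed\,.
\end{equation}

\begin{lemma}[Linear growth]
\label{l.growth}
Let $\eps:=1/(12d)$. For every $N\geq 1$ and $x\in\Zd$ with $|x|<N$,
\begin{equation*}
\P\bigl[h_N(x)<\eps(N-|x|)\bigr]\leq2^{-(N-|x|)}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Put $n:=\lceil N-|x|\rceil$. On the event in question, some self-avoiding path of $n$ steps from $x$ has length less than $\eps n$. The substitution $r=s^2$ gives $\int_0^\infty e^{-\sqrt r/\eps}\rho(r)\,dr\leq\int_0^\infty e^{-s/\eps}\,ds=1/(12d)$. So, for each such path $\gamma$, Markov's inequality and~\eqref{e.sandwich} yield
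\begin{equation*}
\P[\ell(\gamma)<\eps n]\leq e^n\,\E\bigl[e^{-\ell(\gamma)/\eps}\bigr]\leq\Bigl(\frac e{12d}\Bigr)^n\leq(4d)^{-n}\,.
\end{equation*}
There are at most $(2d)^n$ such paths.
\end{proof}

\section{Homogenization of the network}
\label{s.homog}

In this section we find the limit of $R^{-d}\V(\f_R)$. We use only the invariance and mixing of $\P$, the bound $\E[r_b]<\infty$ and Lemma~\ref{l.growth}. We denote by $\|\cdot\|_2$ the norm of $L^2(\Rd;\Rd)$ and by $\Pi$ the orthogonal projection of this space onto gradient fields (see Lemma~\ref{l.helmholtz}).

\subsection{The homogenized resistance}

Write $\nabla_kv(x):=v(x+e_k)-v(x)$ and $\nabla_k^-v(x):=v(x)-v(x-e_k)$. For a field $\sigma$ of antisymmetric $d\times d$ matrices on $\Zd$, set $(\Div\sigma)_i:=\sum_k\nabla_k^-\sigma_{ik}$. If $v$ has finite support, then
\begin{equation*}
\langle\Div\sigma,\nabla v\rangle=-\sum_x\sum_{i,k}\sigma_{ik}(x)\nabla_k\nabla_iv(x)=0\,.
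\end{equation*}
Adding $\Div\sigma$ to $g$ therefore does not change $\V(g)$, and~\eqref{e.trivial} gives Thomson's bound: for finitely supported $g$ and $\sigma$,
\begin{equation}
\label{e.thomson}
\V(g)\leq\sum_{b\in\Ed}r_b\,(g+\Div\sigma)(b)^2\,.
\end{equation}

A random field $J$ on $\Zd$ is \emph{stationary} if $J(x)=J(0)\circ\theta_x$ for all $x$. Let $H$ be the Hilbert space of stationary vector fields with finite mean energy
\begin{equation*}
\|J\|_H^2:=\sum_{i=1}^d\E\bigl[r_i(0)J_i(0)^2\bigr]\,.
\end{equation*}
Since $\E[r_b]<\infty$, it contains all bounded stationary fields, and in particular the constants $q\in\Rd$. Let $S\subset H$ be the closure of the set of fields $\Div\sigma$ with $\sigma$ bounded, stationary and antisymmetric. Let $J_q$ be the orthogonal projection of $q$ onto $S^\perp$. Then $q\mapsto J_q$ is linear, $J_q\in q+S$, and
\begin{equation*}
\|J_q\|_H^2=\inf_\sigma\|q+\Div\sigma\|_H^2\,.
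\end{equation*}
The fields $\Div\sigma$ in this infimum are exactly the superpositions of unit flows around the plaquettes of $\Zd$ with bounded stationary coefficients. A signed permutation of the coordinates preserves this class of flows, the law $\P$ and the mean energy. The quadratic form $\|J_q\|_H^2$ is thus invariant under signed permutations of $q$, and there is $\bar r\in[0,\infty)$ such that
\begin{equation}
\label{e.rbar}
\|J_q\|_H^2=\bar r\,|q|^2\qquad\mbox{for all }q\in\Rd\,.
\end{equation}

\begin{lemma}[Upper bound]
\label{l.upper}
For every $\f\in C_c^\infty(\Rd;\Rd)$,
\begin{equation*}
\limsup_{R\to\infty}R^{-d}\,\E[\V(\f_R)]\leq\bar r\,\|\Pi\f\|_2^2\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $A$ be a smooth, compactly supported field of antisymmetric matrices on $\Rd$, and put $g:=\f+\nabla\cdot A$. Let $\sigma^1,\ldots,\sigma^d$ be bounded, stationary and antisymmetric, and put $j^m:=e_m+\Div\sigma^m$. We apply~\eqref{e.thomson} to $\f_R$ and
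\begin{equation*}
\sigma(x):=R\,A(x/R)+\sum_{m=1}^dg_m(x/R)\,\sigma^m(x)\,.
\end{equation*}
By Taylor's formula,
\begin{equation*}
\f_R(x)+\Div\sigma(x)=\sum_{m=1}^dg_m(x/R)\,j^m(x)+O(R^{-1})\,,
\end{equation*}
where the error is bounded deterministically and vanishes outside a fixed set of $O(R^d)$ sites. Taking expectations in~\eqref{e.thomson} produces a Riemann sum, and so
\begin{equation*}
\limsup_{R\to\infty}R^{-d}\,\E[\V(\f_R)]\leq\int_{\Rd}\Bigl\|\sum_{m=1}^dg_m(y)\,j^m\Bigr\|_H^2\,dy\,.
\end{equation*}
As $j^m\to J_{e_m}$ in $H$, the right side tends to $\bar r\|g\|_2^2$, by~\eqref{e.rbar}. The infimum of $\|g\|_2$ over $A$ is $\|\Pi\f\|_2$, by Lemma~\ref{l.helmholtz}.
\end{proof}

\begin{lemma}[Nondegeneracy]
\label{l.positive}
We have $\bar r>0$.
\end{lemma}

\begin{proof}
Choose $\f\in C_c^\infty(\Rd;\Rd)$ with $\f(y)=-y_1e_1$ for $|y|\leq2$, and let $R\geq2$. Summation by parts gives $\langle\f_R,\nabla h_R\rangle=R^{-1}\sum_xh_R(x)$. By Lemma~\ref{l.growth}, $\E[h_R(x)]\geq\eps R/4$ for $|x|\leq R/2$. Together with~\eqref{e.h}, this gives constants $c,C>0$, depending only on $d$, such that
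\begin{equation*}
\E\bigl[\langle\f_R,\nabla h_R\rangle\bigr]\geq cR^d\qquad\mbox{and}\qquad\D(h_R)\leq CR^d\,.
\end{equation*}
Taking $v=(c/C)h_R$ in~\eqref{e.V}, we get $R^{-d}\E[\V(\f_R)]\geq c^2/C$. Now apply Lemma~\ref{l.upper}.
\end{proof}

We may therefore define $\ahom:=1/\bar r\in(0,\infty)$.

\subsection{Harmonic coordinates}

The optimal flows $J_q$ are currents, and the next lemma constructs their potentials.

\begin{lemma}[Harmonic coordinates]
\label{l.coordinates}
There is a random map $\Phi:\Zd\to\Rd$, with $\nabla\Phi$ stationary, such that
\begin{equation}
\label{e.Phi.energy}
\sum_{i=1}^d\E\biggl[\frac{(q\cdot\nabla_i\Phi(0))^2}{r_i(0)}\biggr]=\ahom\,|q|^2\qquad\mbox{for all }q\in\Rd
\end{equation}
and
\begin{equation}
\label{e.Phi.sublinear}
\E\bigl[|\Phi(x)-x|\bigr]=o(|x|)\qquad\mbox{as }|x|\to\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
Define $\Psi^q(b):=\ahom\,r_bJ_q(b)$. This field is stationary and linear in $q$, and it is integrable by the Cauchy--Schwarz inequality. Fix $i\neq k$ and a bounded stationary scalar field $\zeta$. Let $\sigma_{ik}=-\sigma_{ki}=\zeta$, with the other entries of $\sigma$ zero. Since $J_q\perp\Div\sigma$, stationarity gives
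\begin{equation*}
0=\E\bigl[\Psi_i^q\,\nabla_k^-\zeta-\Psi_k^q\,\nabla_i^-\zeta\bigr]=-\E\bigl[\zeta\,(\nabla_k\Psi_i^q-\nabla_i\Psi_k^q)\bigr]\,,
\end{equation*}
with all fields evaluated at the origin. As $\zeta$ is arbitrary, $\Psi^q$ is almost surely curl free. Hence there is a unique $\Phi$ with $\Phi(0)=0$ and $\nabla(q\cdot\Phi)=\Psi^q$ for all $q$. The left side of~\eqref{e.Phi.energy} equals $\ahom^2\|J_q\|_H^2=\ahom|q|^2$.

Since $e_i-J_{e_i}\in S$, polarization of~\eqref{e.rbar} gives
\begin{equation*}
\E[\Psi_i^q(0)]=\ahom\,(J_q,e_i)_H=\ahom\,(J_q,J_{e_i})_H=q_i\,.
\end{equation*}
In other words, $\E[\nabla_i\Phi(0)]=e_i$. Each shift $\theta_{e_i}$ is ergodic, because $\P$ is mixing, so the $L^1$ ergodic theorem proves~\eqref{e.Phi.sublinear} along the coordinate axes. The general case follows, since stationarity of the increments implies $\E[|\Phi(x)-x|]\leq\sum_i\E[|\Phi(x_ie_i)-x_ie_i|]$.
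\end{proof}

\subsection{Convergence of the variance}

We now evaluate the trial function~\eqref{e.idea}.

\begin{lemma}[Trial functions]
\label{l.trial}
Let $u\in C_c^\infty(\Rd)$ and $\f\in C_c^\infty(\Rd;\Rd)$. There are finitely supported random functions $v_R:\Zd\to\R$ such that, as $R\to\infty$,
\begin{equation}
\label{e.trial}
R^{-d}\,\E[\D(v_R)]\to\ahom\,\|\nabla u\|_2^2\qquad\mbox{and}\qquad R^{-d}\langle\f_R,\nabla v_R\rangle\to\int_{\Rd}\f\cdot\nabla u\quad\mbox{in }L^1(\P)\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose $M\geq1$ such that $u$ is supported in $\{|y|<M\}$, and $K>\|\nabla u\|_\infty/\eps$. Define
\begin{equation*}
w_R(x):=R\,u\bigl(\Phi(x)/R\bigr)\,,\qquad v_R:=\max\bigl\{-Kh_{MR},\,\min\{w_R,\,Kh_{MR}\}\bigr\}\,.
\end{equation*}
Then $v_R(x)=0$ for $|x|\geq MR$, and $|v_R|\leq R\|u\|_\infty$. Maxima and minima do not increase the largest increment across an edge, so $|\nabla v_R|\leq\max\{K|\nabla h_{MR}|,|\nabla w_R|\}$. By~\eqref{e.h}, we obtain
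\begin{equation}
\label{e.dominated}
\frac{|\nabla v_R(b)|}{\sqrt{r_b}}\leq K+\|\nabla u\|_\infty\frac{|\nabla\Phi(b)|}{\sqrt{r_b}}\qquad\mbox{for all }b\in\Ed\,.
\end{equation}
The right side is stationary, and it belongs to $L^2(\P)$ by~\eqref{e.Phi.energy}.

\smallskip

\emph{Step 1: The truncation is rarely active.} Let $|y|<M$, and let $x=x_R\in\Zd$ be deterministic with $x/R\to y$. By~\eqref{e.Phi.sublinear}, $\Phi(x)/R\to y$ in probability, and so $w_R(x)/R\to u(y)$ in probability. By Lemma~\ref{l.growth}, with probability tending to one, $Kh_{MR}(x)/R\geq K\eps(M-|x|/R)$. This lower bound converges to
\begin{equation*}
K\eps(M-|y|)>\|\nabla u\|_\infty(M-|y|)\geq|u(y)|\,.
\end{equation*}
Therefore
\begin{equation}
\label{e.inactive}
\P[v_R(x)=w_R(x)]\to1\qquad\mbox{and}\qquad v_R(x)/R\to u(y)\quad\mbox{in probability.}
\end{equation}

\emph{Step 2: The energy.} Let $|y|<M$, $x:=\lfloor Ry\rfloor$ and $b:=(x,x+e_i)$. By the mean value theorem, $\nabla w_R(b)=\nabla u(z)\cdot\nabla\Phi(b)$ for some $z$ between $\Phi(x)/R$ and $\Phi(x+e_i)/R$. Both of these points tend to $y$ in probability, and the law of $|\nabla\Phi(b)|/\sqrt{r_b}$ does not depend on $R$. Using~\eqref{e.inactive} at both ends of $b$, we deduce that
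\begin{equation*}
\frac{\nabla v_R(b)-\nabla u(y)\cdot\nabla\Phi(b)}{\sqrt{r_b}}\to0\qquad\mbox{in probability.}
\end{equation*}
The squares of these variables are uniformly integrable by~\eqref{e.dominated}, so the convergence also holds in $L^2(\P)$. By~\eqref{e.Phi.energy},
\begin{equation*}
\psi_R(y):=\sum_{i=1}^d\E\biggl[\frac{(\nabla_iv_R(\lfloor Ry\rfloor))^2}{r_i(\lfloor Ry\rfloor)}\biggr]\to\ahom\,|\nabla u(y)|^2\,.
\end{equation*}
The functions $\psi_R$ are uniformly bounded, again by~\eqref{e.dominated}, and they vanish for $|y|>M+(d+1)/R$. Since $R^{-d}\E[\D(v_R)]=\int\psi_R$, bounded convergence gives the first limit in~\eqref{e.trial}.

\smallskip

\emph{Step 3: The linear term.} Summing by parts and using $|v_R|\leq R\|u\|_\infty$, we find
\begin{equation*}
R^{-d}\langle\f_R,\nabla v_R\rangle=-\int_{\Rd}\frac{v_R(\lfloor Ry\rfloor)}R\,\nabla\cdot\f(y)\,dy+O(R^{-1})\,,
\end{equation*}
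with a deterministic bound on the error. The quotient in the integrand is bounded and tends to $u(y)$ in probability whenever $|y|\neq M$, by~\eqref{e.inactive}. So the right side converges in $L^1(\P)$ to $-\int u\,\nabla\cdot\f=\int\f\cdot\nabla u$.
\end{proof}

The upper and lower bounds match in expectation, and this forces concentration.

\begin{theorem}[Homogenization]
\label{t.homog}
For every $\f\in C_c^\infty(\Rd;\Rd)$, we have $R^{-d}\V(\f_R)\to\ahom^{-1}\|\Pi\f\|_2^2$ in $L^1(\P)$ as $R\to\infty$.
\end{theorem}

\begin{proof}
Set $s:=\ahom^{-1}\|\Pi\f\|_2^2$. Given $u\in C_c^\infty(\Rd)$, take $v_R$ from Lemma~\ref{l.trial} and write
\begin{equation*}
X_R:=R^{-d}\V(\f_R)\,,\qquad Y_R:=R^{-d}\langle\f_R,\nabla v_R\rangle\,,\qquad D_R:=R^{-d}\D(v_R)\,.
\end{equation*}
By~\eqref{e.V}, $X_R\geq2tY_R-t^2D_R$ for all $t\in\R$. Hence $X_R-2Y_R+D_R\geq0$ and $Y_R^2\leq X_RD_R$. The latter inequality is equivalent to $(X_R-Y_R)^2\leq X_R(X_R-2Y_R+D_R)$, and so
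\begin{equation*}
\E\bigl[|X_R-Y_R|\bigr]^2\leq\E[X_R]\;\E[X_R-2Y_R+D_R]\,.
\end{equation*}
Lemmas~\ref{l.upper} and~\ref{l.trial} now give
\begin{equation*}
\limsup_{R\to\infty}\E\Bigl[\Bigl|X_R-\int\f\cdot\nabla u\Bigr|\Bigr]^2\leq s\Bigl(s-2\int\f\cdot\nabla u+\ahom\|\nabla u\|_2^2\Bigr)\,.
\end{equation*}
By the definition of $\Pi$, we may let $\nabla u\to\ahom^{-1}\Pi\f$ in $L^2$. Then $\int\f\cdot\nabla u$ and $\ahom\|\nabla u\|_2^2$ both tend to $s$, and the right side tends to zero.
\end{proof}

\subsection{Proof of the scaling limit}

\begin{proof}[Proof of Theorem~\ref{t.CLT}]
By~\eqref{e.char} and Theorem~\ref{t.homog}, for every $t\in\R$,
\begin{equation*}
\mu\bigl(e^{\mathrm itF_R}\bigr)=\E\Bigl[\exp\Bigl(-\frac{t^2}2R^{-d}\V(\f_R)\Bigr)\Bigr]\to\exp\Bigl(-\frac{t^2}{2\ahom}\|\Pi\f\|_2^2\Bigr)\,.
\end{equation*}
By Plancherel's theorem, $\ahom^{-1}\|\Pi\f\|_2^2=(2\pi)^{-d}\int|\xi\cdot\hat\f(\xi)|^2(\ahom|\xi|^2)^{-1}\,d\xi$, which is~\eqref{e.variance}.
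\end{proof}

\begin{remark}[Moments]
All moments of $F_R$ converge as well, as in~\cite{AW}. Indeed,~\eqref{e.char} shows that the odd moments vanish and that $\mu(F_R^{2k})=(2k-1)!!\,\E[X_R^k]$. By~\eqref{e.trivial} and~\eqref{e.sandwich}, $X_R$ is bounded in $L^k(\P)$ for every finite $k$.
\end{remark}

\begin{remark}[Other potentials]
The same proof gives Theorem~\ref{t.CLT} for any Boltzmann weight of the form $\int_0^\infty e^{-t^2/(2r)}\rho(r)\,dr$, where $\rho$ is a positive $C^1$ probability density with $\int r^{3/2}\rho(r)\,dr<\infty$. One takes $\rho_+\propto r^{1/2}\rho$, which has finite mean, and chooses $\eps$ in Lemma~\ref{l.growth} so that $\int e^{-\sqrt r/\eps}\rho(r)\,dr\leq1/(12d)$. This includes the potentials $(\delta+t^2)^{1/2}$ considered in~\cite{BS,AW}, for which the density in~\eqref{e.mixture} is multiplied by $e^{-\delta/(2r)}$ and normalized.
\end{remark}

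\appendix
\section{Two classical facts}

Holley's inequality~\cite{Hol}, in the version for continuous variables due to Preston~\cite{Pre}, is the following statement. If two probability densities $p,p'$ on $(0,\infty)^n$ satisfy
\begin{equation}
\label{e.holley}
p(r\wedge r')\,p'(r\vee r')\geq p(r)\,p'(r')\qquad\mbox{for all }r,r'\,,
\end{equation}
then $p\preceq p'$, that is, $\int Fp\leq\int Fp'$ for every bounded increasing Borel function $F$. We used it in differential form.

\begin{lemma}[Holley's inequality]
\label{l.holley}
Let $p,p'$ be positive $C^1$ probability densities on $(0,\infty)^n$. Suppose that, for each coordinate $b$, we have $\partial_b\log p(r)\leq\partial_b\log p'(r')$ whenever $r\leq r'$ and $r_b=r'_b$. Then $p\preceq p'$.
\end{lemma}

\begin{proof}
Given any $r,r'$, let $\xi:=(r-r')_+$. For $t\in[0,1]$, we have $(r\wedge r')+t\xi\leq r'+t\xi$, with equality in each coordinate where $\xi$ is nonzero. Integrating the hypothesis along these two segments gives $\log p(r)-\log p(r\wedge r')\leq\log p'(r\vee r')-\log p'(r')$, which is~\eqref{e.holley}.
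\end{proof}

For a smooth matrix field $A$ on $\Rd$, we write $(\nabla\cdot A)_i:=\sum_k\partial_kA_{ik}$.

\begin{lemma}[Helmholtz decomposition]
\label{l.helmholtz}
The space $L^2(\Rd;\Rd)$ is the orthogonal sum of the closures of $\{\nabla u:u\in C_c^\infty\}$ and $\{\nabla\cdot A:A\in C_c^\infty\mbox{ antisymmetric}\}$. The projection $\Pi$ onto the first summand is the Fourier multiplier $\xi\otimes\xi/|\xi|^2$.
\end{lemma}

\begin{proof}
A field $g$ is orthogonal to the first set if and only if $\hat g(\xi)$ is perpendicular to $\xi$ almost everywhere. It is orthogonal to the second if and only if $\hat g(\xi)$ is parallel to $\xi$ almost everywhere. These two conditions define orthogonal complements.
\end{proof}

\end{document}
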